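\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\arXivlink}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rpos}{\RR_+}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\title[Riesz transforms on Damek--Ricci spaces]{Riesz transforms on Damek--Ricci spaces via the Feynman--Kac formula}
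\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Damek--Ricci space, Riesz transform, Feynman--Kac formula, square function, maximal function}
\subjclass[2020]{22E30, 42B20, 42B25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Martini that the first-order Riesz transforms of the distinguished Laplacian on a Damek--Ricci space are of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. The range $p>2$ is obtained from the Feynman--Kac formula, a pointwise bound for one positive kernel on the real line, and classical square function and maximal inequalities. Neither estimates for the heat kernel of the space nor operator-valued multiplier theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be an H-type group \cite{K80}. Its Lie algebra is an orthogonal sum $\lie{v}\oplus\lie{z}$, where $\lie{z}=[\lie{v},\lie{v}]$ is the centre, and the functional $\mu([x,\cdot])$ has norm $|\mu|\,|x|$ for every $x\in\lie{v}$ and $\mu\in\lie{z}^*$. Write $d_1=\dim\lie{v}$ and $d=\dim N$. The associated Damek--Ricci space \cite{DR92} is the group $S=N\rtimes\Rpos$, where $a\in\Rpos$ acts by $(x,z)\mapsto(a^{1/2}x,az)$, with its natural left-invariant Riemannian metric. Lebesgue spaces on $S$ always refer to the right Haar measure $\rho$.

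Given an orthonormal frame $\nabla=(X_0,\dots,X_d)$ of left-invariant vector fields, the distinguished Laplacian and its Riesz transforms are
\[
\Delta=-\sum_{j=0}^d X_j^2,\qquad \Rz=(\Rz_0,\dots,\Rz_d)=\nabla\Delta^{-1/2}.
\]
The purpose of this paper is to give a simpler proof of the following result of Liu and Martini \cite[Theorem 1.1]{LM26}.

\begin{theorem}\label{thm:main}
Each of $\Rz_0,\dots,\Rz_d$ is of weak type $(1,1)$ and is bounded on $L^p(S)$ for all $p\in(1,\infty)$.
\end{theorem}

The space $S$ has exponential growth and $\Delta$ has no spectral gap, so the usual methods for Riesz transforms do not apply directly. For abelian $N$, the theorem is due to Hebisch and Steger \cite{HS03} when $p\leq2$ and to Martini \cite{M23} when $p>2$, after partial results in \cite{GS99,Sj99}. Sub-Laplacians on extensions of stratified groups are treated in \cite{MV21,MP24}, and further endpoint results on $S$ are in \cite{BL26}.

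In \cite{LM26}, the range $p\leq2$ rests on weighted gradient estimates for the heat kernel and on a nondoubling Calder\'on--Zygmund theory. This part can now be replaced by a general argument. Ouyang, Spector and Stockdale \cite{OSS26} proved a weak type bound on $\RR^n$ through an obstacle problem, and Chen, Jiang, Li and Li \cite{CJLL26} extended the method to all complete manifolds. Ouhabaz \cite{O26} and Ba\~nuelos, Hormozi and Volberg \cite{BHV26} gave abstract versions, the latter based on a construction of Br\'ezis and Strauss \cite{BS73}. Section \ref{s:small} contains a complete proof along these lines, for which we claim no originality.

The main difficulty is the range $p>2$, where no such general theorem holds. There \cite{LM26} separates the local parts of the transforms, finds the asymptotics of their kernels at infinity, and computes the Gelfand transforms of the leading terms. It then proves a multivariate operator-valued multiplier theorem, and checks its hypotheses by estimating high-order derivatives of the symbols. We replace all of these steps by a direct proof of the next statement. Here the frame is adapted to the decomposition of $S$, with $X_0$ in the direction of $\Rpos$.

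\begin{theorem}\label{thm:allp}
The operators $\Rz_1,\dots,\Rz_d$ and $\Rz_0+\Rz_0^*$ are bounded on $L^p(S)$ for all $p\in(1,\infty)$.
\end{theorem}

As $\Rz_0^*$ is bounded for $p\geq2$ by duality, Theorem \ref{thm:main} follows.

Let us describe the idea. In the coordinate $u=\log a$,
\[
\Delta=-\partial_u^2+\ee^uL_1+\ee^{2u}L_2,
\]
where $L_1$ is the sub-Laplacian of $N$ and $L_2$ is the Laplacian of its centre. By the Feynman--Kac formula, $\Delta^{-1/2}$ is an average, against a \emph{positive} measure on Brownian paths, of the operators $\ee^{-A_1L_1-A_2L_2}$, where $A_1$ and $A_2$ are exponential functionals of the path. Now $\Rz_0+\Rz_0^*$ is the commutator of $\partial_u$ with $\Delta^{-1/2}$, and $\partial_uA_k=kA_k$. So this operator, like $\Rz_1,\dots,\Rz_d$, involves a positive power of $A_kL_k$ for one $k$ at a time. That factor provides all the cancellation we need, through a square function for $L_k$. The other semigroup is simply bounded by its maximal function. Hence only the law of a single $A_k$, jointly with the endpoints of the path, has to be known. This law is classical, and its density is controlled by the Hardy--Littlewood maximal operator on the line. The argument treats small and large scales together.

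The closest earlier work is that of Martini and Plewa \cite{MP24}, who study operators of the form $-\partial_u^2+\ee^{2u}L$. The reduction to Schr\"odinger operators on the line, the Bessel formula for their resolvents and the factorization through the Riesz transforms of $N$ all appear there, in combination with an operator-valued multiplier theorem. Combining $\Rz_0$ with its adjoint is also a known device; in \cite{M23,LM26} the difference $\Rz_0-\Rz_0^*$ is used. Brownian representations of heat semigroups on solvable groups are standard (see, e.g., \cite{DHU01}), the law of $A_k$ goes back to Yor (see \cite{MY05}), and pairing two square functions is the mechanism behind operator-valued functional calculi such as that of \cite{KW01}. Our contribution is the positivity argument outlined above, which needs no multiplier theorem, no derivative of a kernel, and no joint analysis of $L_1$ and $L_2$. No result of \cite{LM26} or \cite{MP24} is used.

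\subsection*{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending at most on $N$ and $p$. The exponent conjugate to $p$ is $p'$. For $h\in\RR$, we set $h_\pm=\max\{\pm h,0\}$. The inner products of $L^2(S)$ and $L^2(N)$ are $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_N$.

\section{Preliminaries}\label{s:prelim}

Through $a=\ee^u$ we identify $S$ with $N\times\RR$, so that $\dd\rho=\dd n\,\dd u$, where $\dd n$ is Haar measure on $N$. For a function $f$ on $S$ we abbreviate $f(\cdot,u)$ to $f(u)$. Operators on $N$ act on functions on $S$ in the first variable.

Let $Y_1,\dots,Y_{d_1}$ and $Y_{d_1+1},\dots,Y_d$ be the left-invariant vector fields on $N$ given by orthonormal bases of $\lie{v}$ and $\lie{z}$. Put $k(j)=1$ for $j\leq d_1$ and $k(j)=2$ for $j>d_1$. Since a change of frame only replaces the $\Rz_j$ by linear combinations, we may take
\[
X_0=\partial_u,\qquad X_j=\ee^{k(j)u/2}\,Y_j\quad(j=1,\dots,d).
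\]
Then
\begin{equation}\label{eq:Delta}
\Delta=-\partial_u^2+\ee^uL_1+\ee^{2u}L_2,\qquad L_k\defeq-\sum_{j\,:\,k(j)=k}Y_j^2.
\end{equation}

The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(S)$, and $\ee^{-t\Delta}$ is a contraction on every $L^p(S)$. The domain of $\Delta^{1/2}$ consists of the $f\in L^2(S)$ with $\nabla f\in L^2$, and $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$. In particular $\Delta$ is injective, and $\Rz$ is the isometry on $L^2$ determined by $\nabla f=\Rz\Delta^{1/2}f$.

The operators $L_1$ and $L_2$ are nonnegative, self-adjoint and injective on $L^2(N)$, and they generate symmetric diffusion semigroups. These semigroups commute, because $\ee^{-sL_2}$ is an average of central translations.

Let $M_0$ be the Hardy--Littlewood maximal operator in the variable $u$, and let $M_kf=\sup_{s>0}\ee^{-sL_k}|f|$ for $k=1,2$. For a measurable family $F=(F_s)_{s>0}$ of functions on $S$, set $M_kF=(M_kF_s)_{s>0}$ and
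\[
\tnorm{F}_p\defeq\Bigl\|\Bigl(\int_0^\infty|F_s|^2\,\frac{\dd s}{s}\Bigr)^{1/2}\Bigr\|_{L^p(S)}.
\]
We shall use three classical inequalities. Each concerns only the doubling spaces $N$, $\lie{z}$ and $\RR$.

\begin{proposition}\label{prp:classical}
Let $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:riesz} The operators $\Rz_j^N\defeq Y_jL_{k(j)}^{-1/2}$, $j=1,\dots,d$, are bounded on $L^p(N)$.
\item\label{en:FS} $\tnorm{M_kF}_p\lesssim\tnorm{F}_p$ for $k=0,1,2$.
\item\label{en:LP} Let $\psi(\lambda)=\lambda^\beta\ee^{-\lambda/2}$ with $\beta\in\{1/4,1/2\}$. Then, for $k=1,2$ and $f\in L^2(S)$,
\[
\tnorm{(\psi(sL_k)f)_{s>0}}_p\lesssim\|f\|_p.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The operators in \ref{en:riesz} are the Riesz transforms of the stratified group $N$ \cite{F75,LV85} and those of the Euclidean space $\lie{z}$.

The heat kernels of $L_1$ and $L_2$ are dilates of Schwartz functions on $N$ and $\lie{z}$. So $M_1$ and $M_2$ are dominated by the Hardy--Littlewood maximal operators of these groups \cite[Chapters 1 and 2]{FoS82}. Thus \ref{en:FS} is the Fefferman--Stein inequality \cite{FS71,GLY09}, with the remaining variables frozen; one passes from sums to integrals in $s$ by approximating with step functions.

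With $\lambda\ee^{-\lambda}$ in place of $\psi(\lambda)$, part \ref{en:LP} is Stein's Littlewood--Paley inequality for symmetric diffusion semigroups \cite[Chapter IV]{St70}, applied for each $u$. The stated version follows from Minkowski's inequality, because
\[
\psi(\lambda)=\frac{1}{\Gamma(1-\beta)}\int_{1/2}^\infty r\lambda\,\ee^{-r\lambda}\,\frac{\dd r}{r(r-1/2)^\beta}
\]
and the measure on the right is finite.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-boundedness for \texorpdfstring{$1<p\leq2$}{1<p<=2}}\label{s:small}

The following decomposition is of Br\'ezis--Strauss type \cite{BS73}. The fixed point construction is the one in \cite[Section 2]{BHV26}, and its application follows \cite{OSS26,CJLL26}.

\begin{lemma}\label{lem:dec}
Let $\varepsilon,\tau>0$ and $D=\varepsilon+\Delta^{1/2}$. Every $f\in L^1\cap L^2(S)$ can be written as $f=g+Dw$, with $w$ in the domain of $\Delta^{1/2}$ and
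\[
\|g\|_2^2\leq\tau\|f\|_1,\qquad\rho\{w\neq0\}\leq\|f\|_1/\tau.
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the nearest-point projection of $\CC$ onto the disc $\{|\zeta|\leq\tau\}$. The map $\zeta\mapsto\zeta-\Pi(\zeta)$ is $1$-Lipschitz, and $|\zeta-\Pi(\zeta)|=|\zeta|-|\Pi(\zeta)|$. By subordination, $\ee^{-t\Delta^{1/2}}$ is a contraction on $L^1$ and $L^2$. So, for each integer $m\geq1$, the resolvent $(m+D)^{-1}$ has norm at most $(m+\varepsilon)^{-1}$ on both spaces. Consequently
\[
w\mapsto(m+D)^{-1}\bigl(f+mw-\Pi(mw)\bigr)
\]
is a strict contraction of $L^1\cap L^2$. Let $w_m$ be its fixed point and $g_m=\Pi(mw_m)$. Then $f=g_m+Dw_m$ and
\[
(m+\varepsilon)\|w_m\|_1\leq\|f\|_1+m\|w_m\|_1-\|g_m\|_1,
\]
so $\|g_m\|_1\leq\|f\|_1$. Since $|g_m|\leq\tau$, with equality where $|w_m|>\tau/m$, we get
\begin{equation}\label{eq:approx}
\|g_m\|_2^2\leq\tau\|f\|_1,\qquad\rho\{|w_m|>\tau/m\}\leq\|f\|_1/\tau.
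\end{equation}

Along a subsequence, $g_m$ converges weakly in $L^2$ to some $g$, and then $w_m=D^{-1}(f-g_m)$ converges weakly to $w\defeq D^{-1}(f-g)$. Moreover $\|\nabla w_m\|_2\leq\|f-g_m\|_2$ is bounded. By Rellich's theorem on relatively compact open sets, a further subsequence of $w_m$ converges to $w$ almost everywhere. At almost every point where $w\neq0$ we then have $|w_m|>\tau/m$ eventually. Both estimates now follow from \eqref{eq:approx}, by weak lower semicontinuity and Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm:small}
For all $f\in L^1\cap L^2(S)$ and $\tau>0$,
\[
\rho\{|\Rz f|>\tau\}\leq2\|f\|_1/\tau.
\]
Hence each $\Rz_j$ is of weak type $(1,1)$ and bounded on $L^p(S)$ for $1<p\leq2$.
\end{theorem}
\begin{proof}
With the notation of Lemma \ref{lem:dec}, the operator $\nabla D^{-1}=\Rz\Delta^{1/2}D^{-1}$ is a contraction on $L^2$, and $\nabla D^{-1}f=\nabla w+\nabla D^{-1}g$. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so
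\[
\rho\{|\nabla D^{-1}f|>\tau\}\leq\rho\{w\neq0\}+\tau^{-2}\|g\|_2^2\leq2\|f\|_1/\tau.
\]
As $\varepsilon\to0$ we have $\nabla D^{-1}f\to\Rz f$ in $L^2$, and Fatou's lemma along a subsequence gives the inequality. The last assertion follows by Marcinkiewicz interpolation.
\end{proof}

\section{Reduction to integrals over paths}\label{s:paths}

Let $\PP$ be the law of the Brownian motion $\omega$ on $\RR$ with $\omega_0=0$ and generator $\partial_u^2$, and let $\EE$ be the corresponding expectation. On the set $\Omega$ of triples $(t,u,\omega)$, with $t>0$ and $u\in\RR$, consider the measure
\[
\dd\sigma\defeq\frac{\dd t}{\sqrt{\pi t}}\,\dd u\,\dd\PP(\omega)
\]
and the functions
\[
v\defeq u+\omega_t,\qquad A_k\defeq\ee^{ku}\int_0^t\ee^{k\omega_r}\,\dd r\quad(k=1,2),\qquad P\defeq\ee^{-A_1L_1}\ee^{-A_2L_2}.
\]
The last one takes values in the contractions of $L^2(N)$.

For $\lambda_1,\lambda_2\geq0$, the Schr\"odinger operator $H=-\partial_u^2+\lambda_1\ee^u+\lambda_2\ee^{2u}$ is essentially self-adjoint on $C_c^\infty(\RR)$. The Feynman--Kac formula \cite[Section 6]{Si79} states that
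\begin{equation}\label{eq:FK}
\ee^{-tH}\phi(u)=\EE\bigl[\ee^{-\lambda_1A_1-\lambda_2A_2}\phi(v)\bigr],\qquad\phi\in L^2(\RR).
\end{equation}

\begin{lemma}\label{lem:FK}
For all $f,g\in C_c^\infty(S)$ and $t>0$,
\[
\langle\ee^{-t\Delta}f,g\rangle=\int_\RR\EE\,\langle Pf(v),g(u)\rangle_N\,\dd u.
\]
\end{lemma}
\begin{proof}
By the spectral theorem, we may identify $L^2(N)$ with a space $L^2(\Theta)$ on which $L_1$ and $L_2$ act as multiplication by nonnegative functions $\lambda_1$ and $\lambda_2$. The direct integral over $\Theta$ of the corresponding operators $H$ is self-adjoint. By \eqref{eq:Delta} it extends $\Delta|_{C_c^\infty(S)}$, so it equals $\Delta$. Now apply \eqref{eq:FK} in each fibre and integrate over $\Theta$. The integral converges absolutely, being at most $\|f\|_2\|g\|_2$.
\end{proof}

For $k\in\{1,2\}$, $\gamma\in\{1/2,1\}$ and $f,g\in C_c(\RR;L^2(N))$, define
\[
\cB_{k,\gamma}(f,g)\defeq\int_\Omega\bigl(1+\ee^{ku/2}A_k^{-1/2}\bigr)\,\bigl|\langle(A_kL_k)^\gamma Pf(v),g(u)\rangle_N\bigr|\,\dd\sigma.
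\]
These quantities control all the operators in Theorem \ref{thm:allp}.

\begin{proposition}\label{prp:reduction}
For all $f,g\in C_c^\infty(S)$,
\begin{align}
|\langle\Rz_jf,g\rangle|&\leq\cB_{k(j),1/2}\bigl(f,(\Rz_j^N)^*g\bigr),\qquad j=1,\dots,d,\label{eq:hor}\\
|\langle(\Rz_0+\Rz_0^*)f,g\rangle|&\leq\cB_{1,1}(f,g)+2\cB_{2,1}(f,g).\label{eq:ver}
\end{align}
\end{proposition}
\begin{proof}
The operators $G_T=\int_0^T\ee^{-t\Delta}\,\dd t/\sqrt{\pi t}$ are bounded and self-adjoint, and $\Delta^{1/2}G_T$ tends strongly to the identity as $T\to\infty$. Thus $X_jG_T\to\Rz_j$ strongly. Since $X_j$ is skew-symmetric, Lemma \ref{lem:FK} gives, for $j=0,\dots,d$,
\begin{equation}\label{eq:Rj}
\langle\Rz_jf,g\rangle=-\lim_{T\to\infty}\langle G_Tf,X_jg\rangle=-\lim_{T\to\infty}\int_{\{t<T\}}\langle Pf(v),(X_jg)(u)\rangle_N\,\dd\sigma.
\end{equation}

If $j\geq1$ and $k=k(j)$, then $Y_jP=\Rz_j^NL_k^{1/2}P$, and therefore
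\[
-\langle Pf(v),(X_jg)(u)\rangle_N=\ee^{ku/2}A_k^{-1/2}\,\langle(A_kL_k)^{1/2}Pf(v),(\Rz_j^N)^*g(u)\rangle_N.
\]
This proves \eqref{eq:hor}.

For $j=0$, we also have $\langle\Rz_0^*f,g\rangle=-\lim_T\langle G_TX_0f,g\rangle$. Adding this to \eqref{eq:Rj},
\[
\langle(\Rz_0+\Rz_0^*)f,g\rangle=-\lim_{T\to\infty}\int_{\{t<T\}}\bigl[\langle Pf'(v),g(u)\rangle_N+\langle Pf(v),g'(u)\rangle_N\bigr]\,\dd\sigma,
\]
where $f'=X_0f$ and $g'=X_0g$. Fix $t$ and $\omega$. Then $\partial_uv=1$ and $\partial_uA_k=kA_k$, so $\partial_uP=-(A_1L_1+2A_2L_2)P$. The expression in square brackets is thus equal to
\[
\partial_u\langle Pf(v),g(u)\rangle_N+\langle(A_1L_1+2A_2L_2)Pf(v),g(u)\rangle_N.
\]
The first term is the derivative of a compactly supported $C^1$ function of $u$, so its integral in $u$ vanishes. The second gives \eqref{eq:ver}.
\end{proof}

\section{Kernel estimates on the real line}\label{s:kernel}

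The group $N$ plays no role in this section. We fix $k\in\{1,2\}$ and prove the following estimate.

\begin{proposition}\label{prp:line}
For all nonnegative Borel functions $(s,u)\mapsto\phi_s(u)$ and $(s,u)\mapsto\chi_s(u)$ on $\Rpos\times\RR$,
\[
\int_\Omega\bigl(1+\ee^{ku/2}A_k^{-1/2}\bigr)\,\phi_{A_k}(v)\,\chi_{A_k}(u)\,\dd\sigma\lesssim\int_0^\infty\int_\RR M_0\phi_s(u)\,M_0\chi_s(u)\,\dd u\,\frac{\dd s}{s}.
\]
\end{proposition}

The proof comes after two lemmas. For $s>0$ we use the affine changes of variables $u\mapsto\xi$ and $v\mapsto\eta$ given by
\begin{equation}\label{eq:xieta}
\ee^\xi=\frac{\ee^{ku/2}}{k\sqrt{s}},\qquad\ee^\eta=\frac{\ee^{kv/2}}{k\sqrt{s}}.
\end{equation}
We denote by $I_\mu$ and $K_\mu$ the modified Bessel functions. The first lemma derives from Yor's formula \cite{MY05}, whose short proof we include.

\begin{lemma}\label{lem:density}
The image of $\sigma$ under the map $(u,v,A_k)$ has a density with respect to $\dd u\,\dd v\,\dd s/s$, and this density is at most
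\[
\frac{\exp(-(\ee^\xi-\ee^\eta)^2)}{1+(\xi+\eta)_-}.
\]
\end{lemma}
\begin{proof}
Let $\lambda,\mu>0$, and put $b=\frac2k\ee^{ku/2}$ and $c=\frac2k\ee^{kv/2}$. Then
\[
\frac{k^2\mu^2}{4}-\partial_u^2+\lambda\ee^{ku}=\frac{k^2}{4}\bigl(\mu^2-(b\partial_b)^2+\lambda b^2\bigr).
\]
This operator annihilates $I_\mu(\sqrt\lambda\,b)$ and $K_\mu(\sqrt\lambda\,b)$. These functions decay as $u\to-\infty$ and $u\to+\infty$ respectively, and their Wronskian in $u$ has modulus $k/2$ \cite[10.28.2]{DLMF}. So the inverse of the operator on $L^2(\RR)$ has integral kernel
\[
\frac2k\,I_\mu\bigl(\sqrt\lambda\min\{b,c\}\bigr)K_\mu\bigl(\sqrt\lambda\max\{b,c\}\bigr)=\frac1k\int_0^\infty\ee^{-\lambda s}\,\ee^{-\frac{b^2+c^2}{4s}}\,I_\mu\Bigl(\frac{bc}{2s}\Bigr)\,\frac{\dd s}{s},
\]
where the equality is the classical product formula \cite[6.653.1]{GR07}. On the other hand, by \eqref{eq:FK}, the same inverse maps $\phi$ to $\int_0^\infty\ee^{-k^2\mu^2t/4}\,\EE[\ee^{-\lambda A_k}\phi(v)]\,\dd t$.

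We test both expressions on nonnegative functions in $C_c(\RR)$ and use the uniqueness of Laplace transforms in $\lambda$. This shows that the image of $\ee^{-k^2\mu^2t/4}\,\dd t\,\dd u\,\dd\PP$ under $(u,v,A_k)$ has density
\[
k^{-1}\exp(-\ee^{2\xi}-\ee^{2\eta})\,I_\mu(2\ee^{\xi+\eta}).
\]
Since $(\pi t)^{-1/2}=\frac k\pi\int_0^\infty\ee^{-k^2\mu^2t/4}\,\dd\mu$, the image of $\sigma$ has density
\begin{equation}\label{eq:density}
\pi^{-1}\exp(-\ee^{2\xi}-\ee^{2\eta})\,J(2\ee^{\xi+\eta}),\qquad J(r)\defeq\int_0^\infty I_\mu(r)\,\dd\mu.
\end{equation}

It remains to bound $J$. The function $\mu\mapsto I_\mu(r)$ is positive and decreasing \cite[\S10.37]{DLMF}, and $I_0(r)+2\sum_{m\geq1}I_m(r)=\ee^r$ \cite[\S10.35]{DLMF}. Hence $J(r)\leq\ee^r$. Moreover $\Gamma(\mu+m+1)\geq\Gamma(\mu+1)\,m!\geq m!/2$, so
\[
I_\mu(r)=\sum_{m\geq0}\frac{(r/2)^{\mu+2m}}{m!\,\Gamma(\mu+m+1)}\leq2(r/2)^\mu I_0(r)\leq2(r/2)^\mu\ee^r.
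\]
This gives $J(r)\leq2\ee^r/\log(2/r)$ for $r<2$. Together, the two bounds yield
\[
J(2\ee^{\xi+\eta})\leq\frac{3\exp(2\ee^{\xi+\eta})}{1+(\xi+\eta)_-},
\]
and the lemma follows from \eqref{eq:density}.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let
\[
W(\xi,\eta)\defeq(1+\ee^\xi+\ee^\eta)\,\frac{\exp(-(\ee^\xi-\ee^\eta)^2)}{1+(\xi+\eta)_-}.
\]
Then, for all measurable $\phi,\chi\geq0$ on $\RR$,
\[
\int_\RR\int_\RR W(\xi,\eta)\,\phi(\eta)\,\chi(\xi)\,\dd\eta\,\dd\xi\lesssim\int_\RR M_0\phi(\xi)\,M_0\chi(\xi)\,\dd\xi.
\]
\end{lemma}
\begin{proof}
We claim that for every $\xi$ there is $r=r(\xi)>0$ such that
\begin{equation}\label{eq:claim}
W(\xi,\eta)\lesssim\frac1r\Bigl(1+\frac{\eta-\xi}{r}\Bigr)^{-2}\qquad\text{for all }\eta\geq\xi.
\end{equation}
This implies $\int_\xi^\infty W(\xi,\eta)\phi(\eta)\,\dd\eta\lesssim M_0\phi(\xi)$. So the region $\eta\geq\xi$ contributes at most a multiple of $\int\chi\,M_0\phi\leq\int M_0\chi\,M_0\phi$. As $W$ is symmetric, the same holds for the region $\eta\leq\xi$.

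If $\xi\geq0$, take $r=\ee^{-\xi}$. With $\delta=\ee^\eta-\ee^\xi\geq(\eta-\xi)/r$, we have
\[
W(\xi,\eta)\leq3\ee^\xi(1+\delta)\,\ee^{-\delta^2}\lesssim r^{-1}(1+\delta)^{-2},
\]
which gives \eqref{eq:claim}.

If $\xi<0$, take $r=1-\xi$. Since $\ee^\eta-\ee^\xi\geq\ee^{\eta_+}-1$,
\[
(1+\ee^\xi+\ee^\eta)\exp(-(\ee^\xi-\ee^\eta)^2)\leq3\ee^{\eta_+}\exp(-(\ee^{\eta_+}-1)^2)\lesssim(1+\eta_+)^{-3}.
\]
Also $r=1-(\xi+\eta)+\eta\leq(1+(\xi+\eta)_-)(1+\eta_+)$. Hence $W(\xi,\eta)\lesssim r^{-1}(1+\eta_+)^{-2}$, and \eqref{eq:claim} follows because $1+(\eta-\xi)/r\leq2+\eta_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:line}]
By \eqref{eq:xieta}, $1+\ee^{ku/2}s^{-1/2}=1+k\ee^\xi$. So, by Lemma \ref{lem:density}, the left-hand side is at most
\[
2\int_0^\infty\int_\RR\int_\RR W(\xi,\eta)\,\phi_s(v)\,\chi_s(u)\,\dd v\,\dd u\,\frac{\dd s}{s}.
\]
For each $s$, the change of variables \eqref{eq:xieta} is affine with slope $k/2$, and so it commutes with $M_0$. Now apply Lemma \ref{lem:maximal}.
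\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-boundedness for \texorpdfstring{$p\geq2$}{p>=2}}\label{s:large}

\begin{proposition}\label{prp:bilinear}
Let $1<p<\infty$, $k\in\{1,2\}$ and $\gamma\in\{1/2,1\}$. Then, for all $f,g\in C_c(\RR;L^2(N))$,
\[
\cB_{k,\gamma}(f,g)\lesssim\|f\|_p\|g\|_{p'}.
\]
\end{proposition}
\begin{proof}
Let $\ell=3-k$ be the other index, and set
\[
\psi(\lambda)=\lambda^{\gamma/2}\ee^{-\lambda/2},\qquad F_s=\psi(sL_k)f,\qquad G_s=\psi(sL_k)g.
\]
Since $(A_kL_k)^\gamma P=\psi(A_kL_k)\,\ee^{-A_\ell L_\ell}\,\psi(A_kL_k)$, we have
\[
\begin{split}
\bigl|\langle(A_kL_k)^\gamma Pf(v),g(u)\rangle_N\bigr|&=\bigl|\langle\ee^{-A_\ell L_\ell}F_{A_k}(v),G_{A_k}(u)\rangle_N\bigr|\\
&\leq\int_N(M_\ell F_{A_k})(n,v)\,|G_{A_k}(n,u)|\,\dd n.
\end{split}
\]
The last expression does not involve $A_\ell$, so Proposition \ref{prp:line} applies for each $n\in N$. By Tonelli's theorem and the inequalities of Cauchy--Schwarz and H\"older,
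\[
\cB_{k,\gamma}(f,g)\lesssim\int_S\int_0^\infty(M_0M_\ell F_s)\,(M_0G_s)\,\frac{\dd s}{s}\,\dd\rho\leq\tnorm{M_0M_\ell F}_p\,\tnorm{M_0G}_{p'}.
\]
By parts \ref{en:FS} and \ref{en:LP} of Proposition \ref{prp:classical}, this is $\lesssim\tnorm{F}_p\tnorm{G}_{p'}\lesssim\|f\|_p\|g\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
By Proposition \ref{prp:classical}\ref{en:riesz}, $\|(\Rz_j^N)^*g\|_{p'}\lesssim\|g\|_{p'}$. Propositions \ref{prp:reduction} and \ref{prp:bilinear} then show that each operator $T$ in the statement satisfies $|\langle Tf,g\rangle|\lesssim\|f\|_p\|g\|_{p'}$ for $f,g\in C_c^\infty(S)$. The result follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The weak type $(1,1)$ and the range $1<p\leq2$ are given by Theorem \ref{thm:small}. Let $2<p<\infty$. By Theorem \ref{thm:allp}, the operators $\Rz_1,\dots,\Rz_d$ and $\Rz_0+\Rz_0^*$ are bounded on $L^p(S)$. So is $\Rz_0^*$, by Theorem \ref{thm:small} for the exponent $p'$ and duality. Hence $\Rz_0=(\Rz_0+\Rz_0^*)-\Rz_0^*$ is bounded on $L^p(S)$ too.
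\end{proof}

\begin{remark}
The H-type condition was never used. The same proof gives Theorem \ref{thm:main} for the operator \eqref{eq:Delta} when $N$ is any $2$-step stratified group with layers $\lie{v}$ and $\lie{z}$. Omitting $L_1$ throughout, it also covers the abelian case of \cite{HS03,M23}.
\end{remark}

\end{document}
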